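\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bfm}[1]{\mathbf{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The Chromatic Number of Dense Random Block Graphs via Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In a dense random block graph the vertices are split into a fixed number of
  parts, and each edge appears independently with a constant probability that
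  depends on the parts of its endpoints. Martinsson, Panagiotou, Su, and
  Truji\'c found the asymptotic chromatic number of this model. We give a short
  and self-contained proof of their theorem that uses only first and second
  moments. The main step is one application of the Cauchy--Schwarz inequality,
  which shows that adding as many vertices as fit into a color class raises the
  \emph{expected} chromatic number by at most $1+o(1)$. This replaces Janson's
  inequality, the union bound over all large vertex sets, and the greedy
  coloring. The case of one part is Bollob\'as's theorem on $G(n,p)$.
\end{abstract}

\maketitle

\section{Introduction \& Main Result}

\subsection*{Chromatic Number of Random Graphs}

How many independent sets does it take to cover the vertices of a random graph?
For a graph $G$ this number is the \emph{chromatic number} $\chi(G)$. For the
binomial random graph $G(n,p)$ with fixed $p\in(0,1)$, its order of magnitude
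was found by Grimmett and McDiarmid~\cite{GM}, and Bollob\'as~\cite{Bol} proved
that with high probability (w.h.p.), meaning with probability $1-o(1)$ as
$n\to\infty$,
\begin{equation}\label{eq:gnp}
  \chi(G(n,p)) = (1+o(1))\frac{n}{c(p)\ln n},
  \qquad c(p) := -\frac{2}{\ln(1-p)}.
\end{equation}
Much finer results on the value and the fluctuations of $\chi(G(n,p))$ are now
available, see~\cite{Hec18, Hec21, HR}.

The difficulty in~\eqref{eq:gnp} is the upper bound. One would like to remove
large independent sets one after another, but the set of remaining vertices
depends on the graph. Bollob\'as dealt with this by showing that a large
independent set is missing with a probability so small that a union bound over
all possible remainders applies. Another route is the expose-and-merge method of
Matula~\cite{Mat} and Matula and Ku\v{c}era~\cite{MK}, which reveals the graph
in stages.

\subsection*{Stochastic Block Model}

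Fix an integer $k\ge1$ and write $[k]=\{1,\dotsc,k\}$. Fix also a vector
$\balpha\in(0,1]^k$ with $|\balpha|=1$, where $|\cdot|$ is the $1$-norm, and a
symmetric matrix $P=(p_{ij})_{i,j\in[k]}$ with entries in $(0,1)$. The
\emph{random block graph} $G(n,\balpha,P)$ has $n$ vertices, split as
$V=V_1\cup\dotsb\cup V_k$ with $|V_i|=\lfloor\alpha_i n\rfloor$ for $i<k$. Each
pair of distinct vertices $u\in V_i$, $v\in V_j$ is an edge with probability
$p_{ij}$, independently of all other pairs.

The chromatic number of this graph was determined by Martinsson, Panagiotou,
Su, and Truji\'c~\cite{MPST}. Isaev and Kang extended their result to a growing
number of parts and to probabilities depending on $n$~\cite{IK}, and then to
several classes of graphons~\cite{IKgraphon}. Both~\cite{MPST} and~\cite{IK}
follow the plan of Bollob\'as: Janson's inequality supplies independent sets of
prescribed shapes in whatever large vertex set remains, and these sets are
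removed greedily.

\subsection{Main result}

For $\bfm c\in\R_{\ge0}^k$ and $I\subseteq[k]$ let, as in~\cite{MPST},
\[
  g(\bfm c,I) := \sum_{i\in I}c_i+\frac12\sum_{i,j\in I}c_ic_j\ln(1-p_{ij}),
\]
and let
\[
  \cA := \big\{\bfm c\in\R_{\ge0}^k : g(\bfm c,I)\ge0 \text{ for all }
  \varnothing\ne I\subseteq[k]\big\}.
\]
The \emph{type} of a set $S\subseteq V$ is the vector
$(|S\cap V_i|)_{i\in[k]}$. Roughly speaking, $\ln n\cdot\cA$ consists of the
types that a color class can have. We give a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MPST}}]\label{thm:main}
  Let $k$, $\balpha$, and $P$ be fixed as above and let $G\sim G(n,\balpha,P)$.
  Then w.h.p.
  \[
    \chi(G)=(1+o(1))\frac{n}{c^\star\ln n},
  \]
  where
  \begin{equation}\label{eq:cstar}
    c^\star := \max\big\{|\bfm c| : \bfm c\in\conv(\cA)\cap
    \{t\balpha : t\in\R_{\ge0}\}\big\}.
  \end{equation}
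\end{theorem}

The idea is to work with the expectation of $\chi$, so that no random remainder
ever appears. Let $X$ count the independent sets of a given type in $G$, and
put $\mu=\E[X]$. Each of these sets can serve as a color class. Hence
$\E[X\chi(G)]/\mu$ is at most one plus the expected chromatic number of a block
graph with one such set of vertices fewer. On the other hand, $\E[X\chi(G)]/\mu$
differs from $\E[\chi(G)]$ by the covariance of $X/\mu$ and $\chi(G)$. For the
types we need, these two variables have standard deviations at most
$n^{-1+o(1)}$ and $n^{1/2}$, so the covariance is $o(1)$. The resulting
recursion is summed along a partition of $V$ that is fixed before any edge is
drawn. In particular, we neither need nor prove that every large vertex set
contains a large independent set.

\subsection{Related ideas}

Weighting a random graph by $X$ amounts to planting an independent set in it. We
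take this device from Heckel and Riordan~\cite{HR}, whose work builds on that of
Heckel~\cite{Hec21}. They combine it with a variance bound to couple random
graphs of different orders, and then use the known asymptotics of $\chi(G(n,p))$
to prove non-concentration. Here the planting is used to \emph{derive} the
asymptotics, with a covariance in place of the coupling. We are not aware of an
earlier proof along these lines, even for $k=1$, although pairing a second
moment estimate with vertex exposure is an old idea, see Frieze~\cite{Fri}.

The other ingredients are known, and we prove all of them in full. The bound
$\Var[\chi(G)]\le n$ is the vertex exposure argument of Shamir and
Spencer~\cite{SS}. Claim~\ref{claim:box} is a form of the corner maximiser
property in~\cite[Section~2.2]{IK}. Lemma~\ref{lem:variance} is essentially the
overlap estimate behind~\cite[Lemma~2.2]{MPST}. The step of setting two vertices
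aside also occurs there, but a direct sum over subsets lets us skip the
comparison of consecutive overlap vectors. The lower bound follows the first
moment and averaging argument of~\cite{MPST}.

\section{Independent Sets}\label{sec:ind}

From now on $G\sim G(n,\balpha,P)$ and $n$ is large. Implicit constants depend
only on $\balpha$ and $P$. Inequalities between vectors, and floors of vectors,
are taken coordinatewise. A set of type $\bfm t$ is called a
\emph{$\bfm t$-set}. Put
\[
  q_{ij}:=-\ln(1-p_{ij})>0,\qquad q:=\max_{i,j}q_{ij},\qquad
  Q(\bfm x):=\frac12\sum_{i,j\in[k]}q_{ij}x_ix_j.
\]
Let $\pi(T)$ be the probability that $T\subseteq V$ is independent in $G$. If
$T$ is a $\bfm t$-set, then $\pi(T)=\exp(-Q(\bfm t)+\frac12\sum_i q_{ii}t_i)$,
and so
\begin{equation}\label{eq:pi}
  e^{-Q(\bfm t)}\le\pi(T)\le e^{-Q(\bfm t)+q|T|/2}.
\end{equation}

The set $\cA$ is closed, and it is bounded because $g(\bfm c,\{i\})\ge0$ forces
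$c_i\le2/q_{ii}$. It contains every $\bfm c\ge\bfm 0$ with $|\bfm c|\le2/q$.
Thus the maximum in~\eqref{eq:cstar} exists and is positive. We need one more
property of $\cA$.

\begin{claim}\label{claim:box}
  If $\bfm c\in\cA$ and $\bfm 0\le\bfm x\le\bfm c$, then
  $Q(\bfm x)\le|\bfm x|$. Consequently $\bfm x\in\cA$.
\end{claim}

\begin{proof}
  The function $\sum_i x_i-Q(\bfm x)$ is concave in each coordinate separately,
  so its minimum over the box $\bfm 0\le\bfm x\le\bfm c$ is attained at a
  corner. Its values at the corners are the numbers $g(\bfm c,I)\ge0$. For the
  second assertion, apply the first to the vectors obtained from $\bfm x$ by
  setting some coordinates to zero.
\end{proof}

The next lemma says that the number of independent sets of a type slightly
inside $\ln n\cdot\cA$ has a very small relative variance. Set
\[
  L:=\ln n-4\ln\ln n,\qquad\text{so that}\qquad e^L=n/\ln^4n,
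\]
and call $U\subseteq V$ \emph{large} if $|U\cap V_i|\ge n/\ln^2n$ for all
$i\in[k]$.

\begin{lemma}\label{lem:variance}
  Let $U$ be large and let $S\subseteq U$ have type $\bfm t\in L\cdot\cA$. Let
  $X$ be the number of independent $\bfm t$-sets in $G[U]$ and $\mu:=\E[X]$.
  Then
  \[
    \frac{\Var[X]}{\mu^2}=O\Big(\frac{\ln^8n}{n^2}\Big).
  \]
\end{lemma}

\begin{proof}
  Put $m:=|S|$, which is $O(\ln n)$ since $\cA$ is bounded. Let $S'$ be a
  uniformly random $\bfm t$-set in $U$. Two given sets $S_1,S_2$ are both
  independent with probability $\pi(S_1)\pi(S_2)/\pi(S_1\cap S_2)$. By symmetry,
  $\E[X^2]/\mu^2$ is therefore the mean of $1/\pi(S\cap S')$. As $\pi(T)=1$ for
  $|T|\le1$, this gives
  \begin{equation}\label{eq:overlap}
    \frac{\Var[X]}{\mu^2}\le\sum_{T\subseteq S,\ |T|\ge2}
    \frac{\Pr[T\subseteq S']}{\pi(T)}.
  \end{equation}
  Consider $T\subseteq S$ of size $\ell\ge2$. Since $U$ is large,
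  \[
    \Pr[T\subseteq S']\le\prod_{i\in[k]}
    \Big(\frac{t_i}{|U\cap V_i|}\Big)^{|T\cap V_i|}
    \le\Big(\frac{m\ln^2n}{n}\Big)^{\ell}.
  \]
  Delete two vertices from $T$, and call the resulting set $T'$ and its type
  $\bfm x$. Claim~\ref{claim:box}, applied to $\bfm x/L\le\bfm t/L$, gives
  $Q(\bfm x)\le L(\ell-2)$. At most $2\ell$ pairs in $T$ meet a deleted vertex,
  so by~\eqref{eq:pi}
  \[
    \frac1{\pi(T)}\le\frac{e^{2q\ell}}{\pi(T')}\le e^{2q\ell+L(\ell-2)}.
  \]
  Inserting both bounds into~\eqref{eq:overlap}, we obtain
  \[
    \frac{\Var[X]}{\mu^2}
    \le e^{-2L}\sum_{\ell\ge2}\binom m\ell
    \Big(\frac{e^{2q}m}{\ln^2n}\Big)^{\ell}
    \le e^{-2L}\exp\Big(\frac{e^{2q}m^2}{\ln^2n}\Big)
    =O\Big(\frac{\ln^8n}{n^2}\Big).\qedhere
  \]
\end{proof}

For the lower bound we have to exclude all types outside $\ln n\cdot\cA$.

\begin{lemma}\label{lem:first}
  W.h.p.\ every independent set of $G$ has its type in $\ln n\cdot\cA$.
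\end{lemma}

\begin{proof}
  Call a $\bfm t$-set \emph{bad} if $Q(\bfm t)>|\bfm t|\ln n$. By the definition
  of $\cA$, a set with type outside $\ln n\cdot\cA$ has a bad subset, namely its
  intersection with $\bigcup_{i\in I}V_i$ for a suitable $I$. Let $T$ be a bad
  $\bfm t$-set of size $\ell$. Then $\ell>(2/q)\ln n$, because
  $Q(\bfm t)\le q\ell^2/2$, and $\pi(T)\le n^{-\ell}e^{q\ell/2}$
  by~\eqref{eq:pi}. Hence the expected number of bad independent sets is at most
  \[
    \sum_{\ell>(2/q)\ln n}\binom n\ell n^{-\ell}e^{q\ell/2}
    \le\sum_{\ell>(2/q)\ln n}\frac{e^{q\ell/2}}{\ell!}=o(1),
  \]
  the last sum being a tail of a fixed convergent series.
\end{proof}

\section{Chromatic Number}\label{sec:chi}

We now prove Theorem~\ref{thm:main}. By~\eqref{eq:cstar} there is a finite
convex combination
\begin{equation}\label{eq:convex}
  c^\star\balpha=\sum_{1\le h\le d}\lambda_h\bfm a_h,
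  \qquad \bfm a_1,\dotsc,\bfm a_d\in\cA,
\end{equation}
which does not depend on $n$. To take care of rounding, fix a constant $K$ such
that $K\alpha_i\ge k$ for all $i$, and $Ka\ge1$ for every non-zero coordinate
$a$ of every $\bfm a_h$. Writing $\bfm v$ for the type of $V$, we then have
\begin{equation}\label{eq:rounding}
  (n-K)\balpha\le\bfm v\le(n+K)\balpha
  \qquad\text{and}\qquad
  \lfloor L\bfm a_h\rfloor\ge(L-K)\bfm a_h.
\end{equation}

\subsection{Upper bound}

We first recall the bound of Shamir and Spencer in the weak form that we use.

\begin{lemma}\label{lem:exposure}
  For every $U\subseteq V$ we have $\Var[\chi(G[U])]\le n$.
\end{lemma}

\begin{proof}
  Order $U$, and let $Z_u$ record the edges from $u$ to earlier vertices. The
  $Z_u$ are independent. Changing only $Z_u$ changes $\chi(G[U])$ by at most
  $1$, since it always exceeds $\chi(G[U\setminus\{u\}])$ by $0$ or $1$. So the
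  martingale obtained by revealing the $Z_u$ in turn has $|U|\le n$ increments,
  each of absolute value at most $1$. Martingale increments are uncorrelated,
  hence their variances add up.
\end{proof}

Let $f(U):=\E[\chi(G[U])]$, and note that $f(U)$ depends only on the type of
$U$. The following recursion is the heart of the proof.

\begin{lemma}\label{lem:step}
  If $U$ is large and $S\subseteq U$ has type $\bfm t\in L\cdot\cA$, then
  \[
    f(U)\le f(U\setminus S)+1+O\Big(\frac{\ln^4n}{\sqrt n}\Big).
  \]
\end{lemma}

\begin{proof}
  Put $Y:=\chi(G[U])$. Let $\cS$ be the family of $\bfm t$-sets in $U$, let
  $X_{S'}$ indicate that $S'\in\cS$ is an independent set of $G$, and put
  $X:=\sum_{S'\in\cS}X_{S'}$ and $\mu:=\E[X]$. An independent set needs only one
  color, so
  \[
    X_{S'}Y\le X_{S'}\big(1+\chi(G[U\setminus S'])\big).
  \]
  The two factors on the right depend on disjoint sets of pairs, and
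  $U\setminus S'$ has the same type as $U\setminus S$. Taking expectations and
  summing over $S'$ therefore yields $\E[XY]\le\mu\,(1+f(U\setminus S))$. By the
  Cauchy--Schwarz inequality,
  \[
    f(U)=\frac{\E[XY]-\Cov(X,Y)}{\mu}
    \le 1+f(U\setminus S)+\frac{\sqrt{\Var[X]\Var[Y]}}{\mu}.
  \]
  The last term is $O(\ln^4n/\sqrt n)$ by Lemmas~\ref{lem:variance}
  and~\ref{lem:exposure}.
\end{proof}

It remains to cut $V$ into pieces to which Lemma~\ref{lem:step} applies; this
involves no randomness. Fix a set $R$ with $\lceil n/\ln^2n\rceil$ vertices in
each part, and let
\[
  r_h:=\Big\lceil\frac{\lambda_h(n+K)}{c^\star(L-K)}\Big\rceil,
  \qquad
  r:=\sum_{1\le h\le d}r_h\le\frac{n+K}{c^\star(L-K)}+d.
\]
From~\eqref{eq:convex} and~\eqref{eq:rounding} we get
$\sum_h r_h\lfloor L\bfm a_h\rfloor\ge(n+K)\balpha\ge\bfm v$. Hence
$V\setminus R$ can be partitioned into sets $S_1,\dotsc,S_r$, some possibly
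empty, by using for each $h$ exactly $r_h$ sets of type at most
$\lfloor L\bfm a_h\rfloor$. All these types lie in $L\cdot\cA$ by
Claim~\ref{claim:box}. Each of the sets $R\cup S_1\cup\dotsb\cup S_j$ is large,
since it contains $R$. Applying Lemma~\ref{lem:step} to remove
$S_r,\dotsc,S_1$ in turn, and using $f(R)\le|R|=O(n/\ln^2n)$, we arrive at
\[
  \E[\chi(G)]\le|R|+r\Big(1+O\Big(\frac{\ln^4n}{\sqrt n}\Big)\Big)
  \le(1+o(1))\frac{n}{c^\star\ln n}.
\]
By Lemma~\ref{lem:exposure} and Chebyshev's inequality, w.h.p.\
$\chi(G)\le\E[\chi(G)]+n^{2/3}$. This is the upper bound in
Theorem~\ref{thm:main}.

\subsection{Lower bound}

Suppose that the conclusion of Lemma~\ref{lem:first} holds, and take a coloring
with $N=\chi(G)$ colors. The types of its classes lie in $\ln n\cdot\cA$ and sum
to $\bfm v$. For each $i$, multiply the $i$-th coordinate of all these types by
$(n-K)\alpha_i/|V_i|$, which is at most $1$ by~\eqref{eq:rounding}. The new
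vectors still lie in $\ln n\cdot\cA$ by Claim~\ref{claim:box}, and they sum to
$(n-K)\balpha$. Averaging them shows that
\[
  \frac{n-K}{N\ln n}\,\balpha\in\conv(\cA).
\]
By~\eqref{eq:cstar} it follows that $N\ge(n-K)/(c^\star\ln n)$, which completes
the proof of Theorem~\ref{thm:main}.\qed

\section{A Special Case}

For $k=1$ we have $\cA=[0,c(p)]$ and $c^\star=c(p)$. With
$m=\lfloor c(p)L\rfloor$, Lemma~\ref{lem:step} reads
\[
  \E[\chi(G(N,p))]\le\E[\chi(G(N-m,p))]+1+O\Big(\frac{\ln^4n}{\sqrt n}\Big)
  \qquad\text{for } n/\ln^2n\le N\le n.
\]
Starting from $N=n$, at most $\lceil n/m\rceil$ steps bring $N$ below
$n/\ln^2n$, and Chebyshev's inequality then gives the upper bound
in~\eqref{eq:gnp}. So Bollob\'as's theorem, too, follows from two variance
bounds and a first moment estimate.

\begin{thebibliography}{99}

\bibitem{Bol}
B.~Bollob\'as.
The chromatic number of random graphs.
\emph{Combinatorica}, 8(1):49--55, 1988.

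\bibitem{Fri}
A.~M. Frieze.
On the independence number of random graphs.
\emph{Discrete Math.}, 81(2):171--175, 1990.

\bibitem{GM}
G.~R. Grimmett and C.~J.~H. McDiarmid.
On colouring random graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 77:313--324, 1975.

\bibitem{Hec18}
A.~Heckel.
The chromatic number of dense random graphs.
\emph{Random Structures Algorithms}, 53(1):140--182, 2018.

\bibitem{Hec21}
A.~Heckel.
Non-concentration of the chromatic number of a random graph.
\emph{J. Amer. Math. Soc.}, 34(1):245--260, 2021.

\bibitem{HR}
A.~Heckel and O.~Riordan.
How does the chromatic number of a random graph vary?
\emph{J. Lond. Math. Soc.}, 108(5):1769--1815, 2023. arXiv:2103.14014.

\bibitem{IKgraphon}
M.~Isaev and M.~Kang.
On the chromatic number of graphons.
arXiv:2109.07773, 2021.

\bibitem{IK}
M.~Isaev and M.~Kang.
On the chromatic number in the stochastic block model.
\emph{Electron. J. Combin.}, 30(2):P2.56, 2023. arXiv:2109.00737.

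\bibitem{MPST}
A.~Martinsson, K.~Panagiotou, P.~Su, and M.~Truji\'c.
The chromatic number of dense random block graphs.
arXiv:2007.07700, 2020.

\bibitem{Mat}
D.~W. Matula.
Expose-and-merge exploration and the chromatic number of a random graph.
\emph{Combinatorica}, 7(3):275--284, 1987.

\bibitem{MK}
D.~Matula and L.~Ku\v{c}era.
An expose-and-merge algorithm and the chromatic number of a random graph.
In \emph{Random Graphs '87}, pages 175--188. Wiley, Chichester, 1990.

\bibitem{SS}
E.~Shamir and J.~Spencer.
Sharp concentration of the chromatic number on random graphs $G_{n,p}$.
\emph{Combinatorica}, 7(1):121--129, 1987.

\end{thebibliography}

\end{document}
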